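\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pos}{\mathrm{Pos}}
\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\dia}{\hfill$\diamond$}

\title[Sums of squares with an arbitrary Newton polytope]{Nonnegative polynomials and sums of squares with an arbitrary Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the fraction of nonnegative polynomials that are sums of squares for every Newton polytope, every real projective variety and every normalization. The bound is governed by the doubling constant of the polytope, and it is nearly attained by the large dilates of any polytope. In the same generality we determine the volume radius of the sums of squares up to an absolute constant.
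\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be a lattice polytope of dimension $n\ge1$, and consider the real Laurent polynomials with exponents in $2P$. Those that are nonnegative on $(\R^*)^n$ form a convex cone $\pos_{2P}$. It contains the cone $\sq_{2P}$ of sums of squares of Laurent polynomials with exponents in $P$. Up to a monomial change of variables this setting includes all polynomials: the Newton polytope of a nonnegative polynomial has even vertices, and in a sum of squares the polynomials being squared have their exponents in half of the Newton polytope \cite{Rez}.

Hilbert \cite{Hil} decided when the two cones agree if $P$ is a dilated standard simplex. Blekherman, Smith and Velasco \cite{BSV} did so for all polytopes. More generally, they proved that on an irreducible projective variety with Zariski dense real points, all nonnegative quadrics are sums of squares exactly when the variety has minimal degree. Equality is therefore exceptional. Since sums of squares are the certificates that semidefinite programming can find, one wants to know how much they miss in the remaining cases.

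\begin{que}\label{q}
Given $P$, what fraction of $\pos_{2P}$ lies in $\sq_{2P}$?
\end{que}

\subsection{Quantitative Comparison of the Two Cones}

Blekherman \cite{Ble} answered Question~\ref{q} for forms of fixed degree in many variables. Products of simplices were treated by Rojas and Sethuraman \cite{RS}, by Erg\"ur \cite{Erg}, and by Klep, McCullough, \v{S}ivic and Zalar \cite{KMSZ}. These works, like that of Barvinok and Blekherman on orbits \cite{BB}, use a compact group acting transitively on the domain. The group supplies both a normalization and a Euclidean structure. Erg\"ur names arbitrary Newton polytopes as the goal, and the lack of a suitable metric as the obstacle.

We construct such metrics for all polytopes and all real varieties. As no normalization is distinguished in this generality, we allow all of them. Throughout, $|K|$ is the volume of $K$, and $c,C$ are positive absolute constants whose values may change.

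\begin{dfn}
Let $\sq\subseteq\pos$ be closed pointed convex cones in an $M$-dimensional space, with $\pos$ of full dimension. A \emph{normalization} is a linear functional $\ell$ that is positive on $\pos\setminus\{0\}$. We put
$$\pos_\ell:=\pos\cap\{\ell\le1\},\qquad \sq_\ell:=\sq\cap\{\ell\le1\},\qquad
r(\ell):=\left(\frac{|\sq_\ell|}{|\pos_\ell|}\right)^{1/M}.$$
Thus $r(\ell)^M$ is the probability that a uniformly random element of $\pos\cap\{\ell=1\}$ lies in $\sq$. \dia
\end{dfn}

For polynomials, integration against any measure with finite moments and Zariski dense support is a normalization.

\begin{thm}\label{thm:poly}
Let $P$ be a lattice polytope of dimension $n$, and set
$$N:=\#(P\cap\Z^n),\qquad M:=\#(2P\cap\Z^n),\qquad V:=n!\,|P|,$$
$$w(P)^2:=\min\bigl\{\,n+\log V,\ \ n\log(2n)+\log(1+V/M)\,\bigr\}.$$
Then every normalization $\ell$ of $\pos_{2P}$ satisfies
$$r(\ell)\le C\,w(P)\sqrt{\frac NM}.$$
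\end{thm}

So once the doubling constant $M/N$ exceeds a fixed multiple of $w(P)^2$, sums of squares are exponentially rare, whichever measure is used to normalize. For dilated polytopes the bound does not depend on the shape, and it is close to the truth for every shape.

\begin{thm}\label{thm:dil}
Let $P$ be a lattice polytope of dimension $n$.
\begin{enumerate}
\item For every $k\ge n$ and every normalization $\ell$ of $\pos_{2kP}$,
$$r(\ell)\le C\sqrt{n\log(2n)}\ \prod_{i=1}^n\left(\frac{k+i}{2k+i}\right)^{1/2}.$$
The product is at most $(2/3)^{n/2}$, and it tends to $2^{-n/2}$ as $k\to\infty$.
\item For every sufficiently large $k$, some normalization $\ell$ of $\pos_{2kP}$ has
$$r(\ell)\ge c\,2^{-n/2}.$$
\end{enumerate}
\end{thm}

Both theorems rest on two-sided volume estimates that hold on any variety.

\begin{dfn}\label{def:S}
Let $S\subseteq\R\mathbb P^{N-1}$ be a closed set contained in no hyperplane, and let $X$ be its complex Zariski closure. Write $n$ for the dimension of $X$, $\delta$ for the sum of the degrees of its irreducible components, and
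$$w:=\sqrt{n+1+\log\delta}.$$
Let $R_k$ be the space of real forms of degree $k$ modulo those vanishing on $S$, and let $M:=\dim R_2$. We denote by $\pos\subset R_2$ the cone of forms that are nonnegative on $S$, and by $\sq$ the cone of sums of squares of elements of $R_1$. \dia
\end{dfn}

\begin{ex}\label{ex:toric}
Let $A:=P\cap\Z^n$ and suppose that $A+A=2P\cap\Z^n$. Let $S$ be the closure of $\{[x^a]_{a\in A}:x\in(\R^*)^n\}$. Then the two cones are $\pos_{2P}$ and $\sq_{2P}$, the numbers $n,N,M$ are those of Theorem~\ref{thm:poly}, and $\delta\le V$. \dia
\end{ex}

Each cone gets its own metric, given by an extremal ellipsoid.

\begin{dfn}\label{def:ell}
Fix a Lebesgue measure on $R_2$ and a normalization $\ell$. For $u_1,\dots,u_N\in R_1$ with $\sum_i\ell(u_i^2)\le1$, define the ellipsoid
$$E(u):=\Bigl\{\sum_{i=1}^Nu_ih_i\ :\ h_i\in R_1,\ \sum_i\ell(h_i^2)\le1\Bigr\}.$$
Call a centered ellipsoid $E\subset R_2$ \emph{dominated} if there is $p\in R_2$ with $\ell(p)\le1$ such that $|f|\le p$ on $S$ for all $f\in E$. We set
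$$\alpha:=\max_u|E(u)|^{1/M},\qquad \beta:=\max_{E\text{ dominated}}|E|^{1/M}.$$
Both maxima exist by compactness. \dia
\end{dfn}

Our main result is the following.

\begin{thm}\label{thm:main}
For every $S$ and every normalization $\ell$,
\begin{gather}
\frac{\alpha}{4}\ \le\ |\sq_\ell|^{1/M}\ \le\ 133\,\alpha,\label{eq:sq}\\
\frac{c}{w}\,\sqrt M\,\beta\ \le\ |\pos_\ell|^{1/M}\ \le\ 2\sqrt M\,\beta,\label{eq:pos}
\end{gather}
and $\alpha\le\sqrt N\,\beta$. Consequently
$$c\,\frac{\alpha}{\sqrt M\beta}\ \le\ r(\ell)\ \le\ Cw\,\frac{\alpha}{\sqrt M\beta}\ \le\ Cw\sqrt{\frac NM}.$$
In the situation of Example~\ref{ex:toric}, $w$ may be replaced by $w(P)$.
\end{thm}

The number $\alpha$ is found by maximizing a concave function of an $N\times N$ matrix. In the presence of symmetry the answer becomes combinatorial.

\begin{cor}\label{cor:trig}
Let $A=-A$ be a finite subset of $\Z^n$ spanning $\R^n$, and let $V:=n!\,|\mathrm{Conv}(A)|$. Among real trigonometric polynomials with frequencies in $A+A$, compare the nonnegative ones with the sums of squares of those with frequencies in $A$. Let $\ell$ be the mean value on the torus, let $M:=\#(A+A)$, and put
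$$\kappa:=\max_\nu\prod_{\gamma\in A+A}\nu\bigl(A\cap(A+\gamma)\bigr)^{\frac1{2M}},$$
where $\nu$ runs over the probability measures on $A$. Then
$$c\,\kappa\le r(\ell)\le C\sqrt{n+\log V}\,\kappa.$$
\end{cor}

There is also a dual statement. The cone $\sq^*$ consists of the functionals with positive semidefinite moment matrix, and $\pos^*$ of those represented by a measure on $S$.

\begin{cor}\label{cor:mom}
For every $S$ and every interior point $p$ of $\sq$, the fraction of the set $\{\lambda\in\sq^*:\lambda(p)=1\}$ that lies in $\pos^*$ is at most $\bigl(Cw\sqrt{N/M}\bigr)^M$.
\end{cor}

Let us compare with the earlier bounds. Forms of degree $2d_i$ in blocks of $n_i+1$ variables have $n=\sum n_i$ and $V\le d^n$, where $d=\sum d_i$. Theorem~\ref{thm:poly} gives
$$r(\ell)\le C\sqrt{n\log(2d)}\ \prod_i\binom{n_i+d_i}{d_i}^{1/2}\binom{n_i+2d_i}{2d_i}^{-1/2}.$$
The bounds of \cite{Erg} concern the invariant normalization and carry constants exponential in $d$. For a single block and fixed $d$ the right side has order $n^{(1-d)/2}$. This is the true order for the invariant normalization \cite{Ble}, so that normalization is, up to a factor depending on $d$, the most favorable one for sums of squares. For an example that is not toric, take the Grassmannian of $2$-planes in $\R^m$. Here $n=2m-4$, $\delta\le4^m$ and $N/M=6/(m^2+m)$, so $r(\ell)\le C/\sqrt m$.

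Neither $n$ nor $\log\delta$ can be dropped from $w^2$. Blekherman's result shows this for $n$. For $\log\delta$, let $S$ be a finite set becoming dense in $\R\mathbb P^{N-1}$, and let $\ell$ be the trace; then $n=0$ and $N/M=2/(N+1)$, while $r(\ell)\to1$. Our upper bound says nothing when $M/N$ is of order at most $w^2$, a range that contains the varieties of minimal degree. We also do not determine where $|\pos_\ell|^{1/M}$ lies within the factor $w$ left open by \eqref{eq:pos}.

Section 2 lists the results we quote. Section 3 studies the two ellipsoids and proves the entropy estimates that take the place of harmonic analysis. Sections 4 and 5 treat $\pos_\ell$ and $\sq_\ell$, and Section 6 treats dilated polytopes.

\section{Background Material}

\subsection{Volume Inequalities}

Let $B$ be the Euclidean unit ball of $\R^M$, and put $\omega:=|B|^{1/M}$. Then
\begin{equation}\label{eq:omega}
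2\le\omega\sqrt M\le\sqrt{2\pi e}.
\end{equation}
We write $K^\circ$ for the polar of $K$. The following three facts can be found in \cite{AGM}.

\begin{thm}\label{thm:classical}
Let $K\subset\R^M$ be a convex body.
\begin{enumerate}
\item (Rogers--Shephard) $|K-K|\le4^M|K|$.
\item (Santal\'o) If the centroid of $K$ is $0$, then $|K||K^\circ|\le|B|^2$.
\item (Bourgain--Milman) If $0$ is interior to $K$, then $|K||K^\circ|\ge c^M|B|^2$.
\end{enumerate}
\end{thm}

\begin{thm}[Brascamp--Lieb inequality in Ball's form \cite{Ball}]\label{thm:BL}
Let $y_j\in\R^M$ be finitely many unit vectors, and let $c_j>0$ satisfy $\sum c_jy_jy_j^T=I$. For all integrable $F_j\ge0$ on $\R$,
$$\int_{\R^M}\prod_jF_j(\langle z,y_j\rangle)^{c_j}\,dz\le\prod_j\Bigl(\int_\R F_j\Bigr)^{c_j}.$$
\end{thm}

\subsection{Gaussian Small Ball Estimates}

A subset of $\R^M$ of standard Gaussian measure $q$ has volume at least $(2\pi)^{M/2}q$. We use two lower bounds for Gaussian measure.

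\begin{thm}[\v{S}id\'ak \cite{Sid}]\label{thm:sidak}
The Gaussian measure of a countable intersection of symmetric slabs is at least the product of their measures.
\end{thm}

The second comes from the recent solution of the Matrix Spencer conjecture.

\begin{thm}[Akbas--Sra {\cite[Theorem 1.4]{AS}}]\label{thm:AS}
Let $H_1,\dots,H_M$ be real symmetric $N\times N$ matrices with $\sum H_k^2\preceq I$, and let $g_k$ be independent standard Gaussians. Then
$$\mathbb P\Bigl(\Bigl\|\sum_kg_kH_k\Bigr\|_{\mathrm{op}}<4\Bigr)\ge e^{-3N}.$$
\end{thm}

\subsection{Degree and Lattice Point Basics}

Chardin's bound \cite{Cha}, applied to each component of $X$, gives
\begin{equation}\label{eq:hilb}
\dim R_k\le\delta\binom{k+n}{n}.
\end{equation}
Multiplication by a general linear form embeds $R_1$ in $R_2$, so $N\le M$.

\begin{thm}[Kouchnirenko--Bernstein \cite{Ber}]\label{thm:BKK}
A system of $m$ Laurent polynomials with exponents in a lattice polytope $Q\subset\R^m$ has at most $m!\,|Q|$ isolated zeros in $(\CC^*)^m$.
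\end{thm}

\begin{thm}[Stanley \cite{Sta}]\label{thm:stanley}
For a lattice polytope $P$ of dimension $n$ there are $h_0,\dots,h_n\ge0$ with sum $n!\,|P|$ such that $\#(kP\cap\Z^n)=\sum_jh_j\binom{k+n-j}{n}$ for all $k\ge1$.
\end{thm}

\section{Two Ellipsoids in the Space of Quadrics}

We keep the notation of Definitions~\ref{def:S} and~\ref{def:ell}, and evaluate forms at unit vectors representing the points of $S$. The form $h\mapsto\ell(h^2)$ on $R_1$ is positive definite. Fix an orthonormal basis $v=(v_1,\dots,v_N)$ for it. The moment matrix of $\lambda\in R_2^*$ is
$$H(\lambda):=\bigl(\lambda(v_iv_j)\bigr)_{i,j},$$
and the map $\lambda\mapsto H(\lambda)$ is injective.

\begin{lem}\label{lem:compare}
$\alpha\le\sqrt N\beta$.
\end{lem}

\begin{proof}
Let $f=\sum u_ih_i\in E(u)$. Since $v$ is orthonormal, $\sum_ih_i(x)^2\le|v(x)|^2$. Hence
$$|f(x)|\le|u(x)|\,|v(x)|\le\sqrt N\,p(x),\qquad p:=\frac12\Bigl(\sum_iu_i^2+\frac1N\sum_iv_i^2\Bigr).$$
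As $\ell(p)\le1$, the ellipsoid $E(u)/\sqrt N$ is dominated.
\end{proof}

The next two lemmas are the optimality conditions for $\alpha$ and $\beta$. The first is a matrix form of the determinant maximization of Kiefer and Wolfowitz \cite{KW} and Lewis \cite{Lew}. The second follows the usual proof of John's theorem, with the dominating polynomial allowed to vary.

\begin{lem}\label{lem:lewis}
We have $\alpha>0$. If $E(u)$ attains $\alpha$, and $\lambda_1,\dots,\lambda_M$ are linear coordinates on $R_2$ in which $E(u)$ is the unit ball, then
$$\sum_{k=1}^MH(\lambda_k)^2\preceq M\cdot I.$$
\end{lem}

\begin{proof}
Write $u=Uv$ and $h=Yv$ with $N\times N$ matrices $U,Y$, and put $G:=U^TU$. The constraints become $\tr G\le1$ and $\|Y\|_{\mathrm{HS}}\le1$. Since $\lambda(\sum u_ih_i)=\tr(UH(\lambda)Y^T)$, the support function of $E(u)$ is
\begin{equation}\label{eq:support}
\lambda\longmapsto\bigl(\tr GH(\lambda)^2\bigr)^{1/2}.
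\end{equation}
For $G=I/N$ this is a norm, so $\alpha>0$.

Put $H_k:=H(\lambda_k)$. Up to a fixed factor, the squared volume of the ellipsoid belonging to a matrix $G'$ is the determinant of the symmetric matrix $\Gamma(G'):=(\tr G'H_kH_l)_{k,l}$, which is linear in $G'$. Our $G$ maximizes $\det\Gamma$ over $\{G'\succeq0,\ \tr G'\le1\}$, and $\Gamma(G)=I$. For a unit vector $\xi$, the derivative of $\det\Gamma$ at $G$ in the direction $\xi\xi^T-G$ equals $\xi^T(\sum H_k^2)\xi-M$. It cannot be positive.
\end{proof}

By the two lemmas, $\beta>0$. Let $E$ be an ellipsoid of full dimension dominated by $p$. Choose a basis $f=(f_1,\dots,f_M)$ of $R_2$ with $E=\{\sum z_kf_k:|z|\le1\}$. Domination means that $|f(x)|\le p(x)$ on $S$. The $f_k$ have no common zero, so $p>0$ on $S$, and we get a continuous map
\begin{equation}\label{eq:Phi}
\Phi:S\to B,\qquad\Phi(x):=f(x)/p(x).
\end{equation}

\begin{lem}\label{lem:john}
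If $E$ attains $\beta$, there is a probability measure $\mu$ on $S_0:=\{x\in S:|\Phi(x)|=1\}$ such that
\begin{equation}\label{eq:john}
\int\Phi\Phi^T\,d\mu=\frac IM,\qquad\int\frac qp\,d\mu=\ell(q)\quad\text{for all }q\in R_2.
\end{equation}
\end{lem}

\begin{proof}
By maximality, $\ell(p)=1$ and the compact set $S_0$ is not empty. Suppose there is no such $\mu$. By separation there are a symmetric matrix $D$ and $q\in R_2$ with
$$\Phi^TD\Phi-\frac qp<\frac{\tr D}M-\ell(q)\qquad\text{on }S_0.$$
Adding a multiple of $I$ to $D$, or of $p$ to $q$, changes both sides equally. So we may assume $\tr D=\ell(q)=0$.

The function $|(I+tD)f|/(p+tq)$ equals $|\Phi|$ at $t=0$, and its derivative there is negative on $S_0$. By compactness there is $\eta>0$ such that it is at most $1-\eta t$ on all of $S$ for small $t>0$. The ellipsoid with basis $(1-\eta t)^{-1}(I+tD)f$ is then dominated by $p+tq$. Its volume is $(1+M\eta t+O(t^2))|E|$, a contradiction.
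\end{proof}

\subsection{Entropy Estimates}

Let $\pack(T,\varepsilon)$ be the largest size of a subset of $T$ whose pairwise distances exceed $\varepsilon$. We need bounds for $T=\Phi(S)$ that do not involve the ambient dimension $M$. The general bounds in \cite{YC,ZK} do involve it. In this subsection $\Phi$ is any map of the form \eqref{eq:Phi}, and $0<\varepsilon\le1$. The first proof uses the well-known fact that a matrix close to the identity has large rank; see \cite{Alon}.

\begin{lem}\label{lem:pack1}
$\pack(\Phi(S),\varepsilon)\le6\,\delta^2(32/\varepsilon^2)^{2n}$.
\end{lem}

\begin{proof}
Let $y_i=\Phi(x_i)$, $1\le i\le s$, have pairwise distances above $\varepsilon$. For $k\ge1$ consider the symmetric matrix
$$K_{ij}:=\bigl(1-|y_i-y_j|^2/4\bigr)^k.$$
Its diagonal entries are $1$, and the others lie in $[0,e^{-k\varepsilon^2/4}]$. Each function $p^{2k}(1-|\Phi-y_j|^2/4)^k$ belongs to $R_{4k}$, so $K$ has rank at most $h:=\dim R_{4k}$. Therefore
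\begin{equation}\label{eq:rank}
s^2=(\tr K)^2\le h\tr K^2\le h\bigl(s+s^2e^{-k\varepsilon^2/2}\bigr).
\end{equation}
With $\theta:=\varepsilon^2/32$, the binomial theorem gives
$$\binom{4k+n}{n}\le\theta^{-n}(1-\theta)^{-4k}\le\theta^{-n}e^{k\varepsilon^2/4}.$$
So \eqref{eq:hilb} yields $h\le Le^{k\varepsilon^2/4}$, where $L:=\delta\theta^{-n}$. Choose $k$ with $2L\le e^{k\varepsilon^2/4}\le3L$, which is possible because $e^{1/4}<3/2$. Then $he^{-k\varepsilon^2/2}\le1/2$, and \eqref{eq:rank} gives $s\le2h\le6L^2$.
\end{proof}

For polytopes we also need a bound that is linear in the volume. We use the slicing method of Vitushkin and Ivanov (see \cite{YC}), with Gaussian hyperplanes.

\begin{lem}\label{lem:pack2}
In the situation of Example~\ref{ex:toric},
$$\pack(\Phi(S),\varepsilon)\le(n+1)\,8^n\,V\left(\frac{4\pi(n+1)}{\varepsilon}\right)^{n+1}.$$
\end{lem}

\begin{proof}
We view $\Phi$ as a map on $(\R^*)^n$; taking the closure of its image does not change packing numbers. Let $F_1,\dots,F_{n+1}$ be independent copies of the Laurent polynomial $g_0p+\sum g_kf_k$, where the $g_k$ are independent standard Gaussians. Let $Z_j$ be the common zero set of $F_1,\dots,F_j$ in $(\R^*)^n$, with $Z_0=(\R^*)^n$. The coefficients of the $F_l$ have a density. By Bertini's theorem, almost surely $F_1,\dots,F_j$ intersect transversally in $(\CC^*)^n$ for every $j$, and in particular $Z_{n+1}$ is empty.

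\emph{Each $Z_j$ has at most $8^nV$ connected components.} Put $q:=\sum_{a\in A}x^{2a}$, and let $\gamma$ be a general interior point of $2P$. The function $\log q-\sum\gamma_i\log|x_i|$ is proper and bounded below on $(\R^*)^n$, so it has a minimum on each component of $Z_j$. Such a point extends to a solution $(x,\tau)$ of the Lagrange system
$$F_1=\dots=F_j=0,\qquad x_i\partial_iq-\sum_{l\le j}\tau_l\,x_i\partial_iF_l=\gamma_iq\quad(1\le i\le n).$$
The complex solutions with $q\neq0$ form the fiber over $\gamma$ of a morphism from an $n$-dimensional variety to $\CC^n$. For general $\gamma$ they are finite in number, and hence isolated. After a general translation of $\tau$ they lie in $(\CC^*)^{n+j}$. The exponents of the system lie in the product of $2P$ with the standard $j$-simplex. Theorem~\ref{thm:BKK} bounds the number of these solutions by $\binom{n+j}{j}2^nV\le8^nV$.

\emph{Small components are not too rare.} Fix $y$ in the image of $\Phi$, put $t:=\varepsilon/(2n+2)$, and let $B_j$ be the closed ball of radius $jt$ about $y$. Let $\mathcal E_j$ be the event that either $\Phi(Z_j)$ meets $B_j$, or some $Z_i$ with $i<j$ has a component that $\Phi$ maps into $B_j$. The event $\mathcal E_0$ is certain. We claim that, given $F_1,\dots,F_j$ for which $\mathcal E_j$ holds, $\mathcal E_{j+1}$ has probability at least $t/(2\pi)$.

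This is clear under the second alternative. Under the first, take $x\in Z_j$ with $\Phi(x)\in B_j$. If the component of $x$ is mapped into $B_{j+1}$, then $\mathcal E_{j+1}$ holds. Otherwise there is a path in $Z_j$, mapped into $B_{j+1}$, from $x$ to a point $x'$ with $|\Phi(x')-\Phi(x)|=t$. The probability that $F_{j+1}/p=g_0+\langle g,\Phi\rangle$ has opposite signs at $x$ and $x'$ is $1/\pi$ times the angle between $(1,\Phi(x))$ and $(1,\Phi(x'))$. This angle is at least $t/2$, because central projection from the spherical cap of angle $\pi/4$ onto $\{1\}\times B$ is $2$-Lipschitz. When the signs differ, the path meets $Z_{j+1}$. This proves the claim.

Since $Z_{n+1}$ is empty, with probability at least $(t/2\pi)^{n+1}$ one of $Z_0,\dots,Z_n$ has a component mapped into the ball of radius $\varepsilon/2$ about $y$. For $s$ points $y$ with pairwise distances above $\varepsilon$ these balls are disjoint. Taking expectations gives $s\,(t/2\pi)^{n+1}\le(n+1)8^nV$.
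\end{proof}

The two lemmas show that
\begin{equation}\label{eq:entropy}
\pack(\Phi(S),\varepsilon)\le M\,(2/\varepsilon)^{b}\qquad(0<\varepsilon\le1)
\end{equation}
for some $b$ with $1\le b\le Cw^2$. In the situation of Example~\ref{ex:toric} we can take $1\le b\le Cw(P)^2$, since $\delta\le V\le M(2/\varepsilon)^{\log_2(1+V/M)}$.

\section{The Cone of Nonnegative Polynomials}

In this section $E$ is a dominated ellipsoid of full dimension. We use the coordinates $z\mapsto\sum z_kf_k$ on $R_2$ and their Lebesgue measure, so that $|E|^{1/M}=\omega$. The statements do not depend on this choice of measure.

Erg\"ur \cite{Erg} bounds the volume of the nonnegative multiforms from above by means of an isotropic measure that comes from the group action. Lemma~\ref{lem:john} provides such a measure in general, and the estimate is then Ball's argument for the simplex \cite{Ball}.

\begin{lem}\label{lem:posup}
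If some probability measure on $S_0$ satisfies \eqref{eq:john}, then $|\pos_\ell|^{1/M}\le2\sqrt M\,|E|^{1/M}$. In particular $|\pos_\ell|^{1/M}\le2\sqrt M\beta$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem we may assume that the measure has finitely many atoms $x_j$, with masses $c_j/M$. Put $y_j:=\Phi(x_j)$. Then $\sum c_jy_jy_j^T=I$ and $M\ell(z)=\sum c_j\langle z,y_j\rangle$, and every $\langle z,y_j\rangle$ is nonnegative on $\pos$. Theorem~\ref{thm:BL} with $F_j(t)=e^{-t}\mathbf 1_{t\ge0}$ gives
$$\frac{M!}{M^M}\,|\pos_\ell|=\int_{\pos}e^{-M\ell(z)}\,dz\le1.$$
So $|\pos_\ell|^{1/M}\le e\le2\sqrt M\omega$ by \eqref{eq:omega}. The last statement follows from Lemma~\ref{lem:john}.
\end{proof}

For the lower bound we apply Gluskin's method \cite{Glu} along a chain of nets. The factor $M$ in \eqref{eq:entropy} costs nothing, because a Gaussian measure of $e^{-M}$ is enough.

\begin{lem}\label{lem:poslow}
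If $E$ attains $\beta$ and \eqref{eq:entropy} holds with $b\ge1$, then $|\pos_\ell|^{1/M}\ge c\sqrt{M/b}\;\beta$.
\end{lem}

\begin{proof}
Let $T:=\Phi(S)$ and $T_0:=\{0\}$. For $j\ge1$ let $T_j$ be a maximal subset of $T$ with pairwise distances above $2^{-j}$, so that $\#T_j\le M4^{bj}$. For each $y\in T_j$ choose $y'\in T_{j-1}$ with $|y-y'|\le2^{1-j}$. The slab
$$\bigl\{z:\ |\langle z,y-y'\rangle|\le2^{1-j}\cdot4\sqrt{bj}\bigr\}$$
has Gaussian measure at least $1-e^{-8bj}$. By Theorem~\ref{thm:sidak}, the intersection $W$ of all these slabs has Gaussian measure at least
$$\exp\Bigl(-2M\sum_{j\ge1}4^{bj}e^{-8bj}\Bigr)\ge e^{-M}.$$
Hence $|W|^{1/M}\ge\sqrt{2\pi}/e$.

Let $z\in W$. Summing along the chain gives $|\langle z,y\rangle|\le4\sqrt b\sum_jj2^{1-j}=16\sqrt b$ for all $y\in\bigcup T_j$, and by density for all $y\in T$. Thus the form
$$\frac p2+\frac1{32\sqrt b}\sum_kz_kf_k$$
lies between $0$ and $p$ on $S$, so it belongs to $\pos_\ell$. It follows that $|\pos_\ell|^{1/M}\ge c/\sqrt b$. Since $\beta=\omega$ in our coordinates, \eqref{eq:omega} finishes the proof.
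\end{proof}

\section{The Cone of Sums of Squares}

We first prove the upper bound.

\begin{lem}\label{lem:squp}
$|\sq_\ell|^{1/M}\le133\,\alpha$.
\end{lem}

\begin{proof}
Take the coordinates $\lambda_k$ of Lemma~\ref{lem:lewis} and their Lebesgue measure, so that $\alpha=\omega$. Since $\ell(v^TGv)=\tr G$, the set $\sq_\ell$ consists of the forms $v^TGv$ with $G\succeq0$ and $\tr G\le1$. It is contained in the symmetric convex body
$$K:=\{v^TGv:\ G\text{ symmetric with trace norm at most }1\}.$$
The trace norm is dual to the operator norm, so
$$K^\circ=\Bigl\{z\in\R^M:\ \Bigl\|\sum_kz_kH(\lambda_k)\Bigr\|_{\mathrm{op}}\le1\Bigr\}.$$
By Lemma~\ref{lem:lewis} and Theorem~\ref{thm:AS}, the body $4\sqrt MK^\circ$ has Gaussian measure at least $e^{-3N}\ge e^{-3M}$. Therefore $|K^\circ|^{1/M}\ge\sqrt{2\pi}\,e^{-3}/(4\sqrt M)$. The Santal\'o inequality and \eqref{eq:omega} give
$$|K|^{1/M}\le\frac{\omega^2}{|K^\circ|^{1/M}}\le4e^{7/2}\omega\le133\,\alpha.\qedhere$$
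\end{proof}

\begin{rem}
This is the only use of Theorem~\ref{thm:AS}. The noncommutative Khintchine inequality would give the lemma with an extra factor $C\sqrt{\log(2N)}$, and Theorem~\ref{thm:dil}(1) would then not be uniform in $k$.
\end{rem}

\begin{lem}\label{lem:sqlow}
$|\sq_\ell|^{1/M}\ge\alpha/4$.
\end{lem}

\begin{proof}
For an element of $E(u)$ we have
$$\sum_iu_ih_i=\sum_i\Bigl(\frac{u_i+h_i}2\Bigr)^2-\sum_i\Bigl(\frac{u_i-h_i}2\Bigr)^2,$$
and the values of $\ell$ on the two sums on the right add up to at most $1$. So $E(u)\subseteq\sq_\ell-\sq_\ell$, and the Rogers--Shephard inequality applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:poly}]
Lemmas~\ref{lem:squp} and~\ref{lem:sqlow} give \eqref{eq:sq}. Lemmas~\ref{lem:posup} and~\ref{lem:poslow}, with the values of $b$ found after \eqref{eq:entropy}, give \eqref{eq:pos} and its version with $w(P)$. Lemma~\ref{lem:compare} completes Theorem~\ref{thm:main}.

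For Theorem~\ref{thm:poly}, let $A=P\cap\Z^n$. If $A+A\ne2P\cap\Z^n$, then $\sq_{2P}$ lies in a proper subspace and $r(\ell)=0$. Otherwise we are in the situation of Example~\ref{ex:toric}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trig}]
Let $S$ be the image of the torus under a basis of the real trigonometric polynomials with frequencies in $A$. Over $\CC$ its Zariski closure is the toric variety of $A$, of dimension $n$ and degree at most $V$. Give $R_2$ the $L_2$ inner product and its volume, and identify $R_2^*$ with $R_2$.

An orthonormal basis of $R_2$ has sum of squares identically $M$. So the ball of radius $M^{-1/2}$ is dominated by $p=1$, and Haar measure satisfies \eqref{eq:john} for it. Lemma~\ref{lem:posup} and \eqref{eq:pos} give $c\,\omega/w\le|\pos_\ell|^{1/M}\le2\omega$.

The function $\log\det\Gamma(G)$ from the proof of Lemma~\ref{lem:lewis} is concave and invariant under translations of the torus. It therefore has a translation invariant maximizer. This is the Fourier multiplier given by an even probability measure $\nu$ on $A$. For such $G$,
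$$\tr GH(\lambda)^2=\sum_{a,a'\in A}\nu(a)\,|\hat\lambda(a-a')|^2=\sum_{\gamma\in A+A}\nu\bigl(A\cap(A+\gamma)\bigr)\,|\hat\lambda(\gamma)|^2.$$
By concavity the maximum defining $\kappa$ is also attained at an even $\nu$. So \eqref{eq:support} gives $\alpha=\kappa\omega$, and \eqref{eq:sq} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
Let $\ell$ be the centroid of $\{\lambda\in\pos^*:\lambda(p)=1\}$; it is a normalization. If $K$ is either $\pos$ or $\sq$, the two convex bodies
$$\{f\in K:\ell(f)=1\}-p\qquad\text{and}\qquad\ell-\{\lambda\in K^*:\lambda(p)=1\}$$
are polar to each other. Apply the Santal\'o inequality for $K=\pos$ and the Bourgain--Milman inequality for $K=\sq$. This bounds the fraction in question by $C^Mr(\ell)^M$.
\end{proof}

\section{The Cones of a Dilated Polytope}

\begin{proof}[Proof of Theorem~\ref{thm:dil}(1)]
Let $N$ and $M$ count the lattice points of $kP$ and $2kP$. For $0\le j\le n\le k$,
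$$\frac{\binom{k+n-j}{n}}{\binom{2k+n-j}{n}}=\prod_{i=1}^n\frac{k+i-j}{2k+i-j}\le\prod_{i=1}^n\frac{k+i}{2k+i}.$$
By Theorem~\ref{thm:stanley}, the last product bounds $N/M$. The same theorem gives $M\ge n!\,|P|\binom{2k}n\ge n!\,|kP|\,(2/n)^n$. Hence $w(kP)^2\le Cn\log(2n)$, and Theorem~\ref{thm:poly} applies.
\end{proof}

For the second part we need to write lattice points of $2kP$ as sums of two nearby lattice points of $kP$.

\begin{lem}\label{lem:split}
There is a number $C_P$, depending only on $P$, with the following property. For all large $k$, every $\gamma\in2kP\cap\Z^n$ equals $a+a'$ with $a,a'\in kP\cap\Z^n$ and $|a-a'|\le C_P$.
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_s$ be the vertices of $P$, and let $k\ge s$. Write $\gamma=\sum t_i\xi_i$ with $t_i\ge0$ and $\sum t_i=2k$. Separating the fractional parts of the $t_i$, we express $\gamma$ as a lattice point $z\in jP$ plus a sum of $2k-j$ vertices, for some integer $0\le j<s$. Sort these vertices and deal them alternately into two lists. The multiplicities of any vertex in the two lists then differ by at most one. Move at most $s$ entries so that the lists have lengths $k-j$ and $k$. Let $a$ be $z$ plus the sum of the first list, and $a'$ the sum of the second. Both lie in $kP$, and $|a-a'|\le4s\max_i|\xi_i|$.
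\end{proof}

The normalization below samples a polynomial at widely separated scales, as in Viro's patchworking. At each scale only two of the monomials being squared matter.

\begin{proof}[Proof of Theorem~\ref{thm:dil}(2)]
Take a positive definite quadratic form $Q$ on $\R^n$, with bilinear form $Q(\cdot,\cdot)$. If $Q$ is general, the shortest vectors in each class $\gamma+2\Z^n$ form a single pair $\pm s_\gamma$. Let $U$ be the set of all these vectors, so that $\#U=2^{n+1}-1$. Put
$$\theta(z):=\exp\Bigl(-\tfrac14\bigl(Q(z)-Q(s_z)\bigr)\Bigr)\qquad(z\in\Z^n).$$
Then $\theta=1$ on $U$ and $\theta<1$ elsewhere. After multiplying $Q$ by a large number we have
\begin{equation}\label{eq:tail}
\sum_{z\notin U}\theta(z)\le\frac14.
\end{equation}
From now on $Q$ is fixed, independently of $k$.

For $a,\gamma\in\Z^n$ define the scaled monomials
$$m_a:=e^{-Q(a)}x^a,\qquad e_\gamma:=m_{(\gamma+s_\gamma)/2}\;m_{(\gamma-s_\gamma)/2}.$$
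Let $x_\gamma$ be the positive point with $x_\gamma^a=e^{Q(\gamma,a)}$ for all $a$. Completing the square shows that
\begin{equation}\label{eq:values}
m_a(x_\gamma)=\rho_\gamma\,\theta(2a-\gamma),\qquad\rho_\gamma:=e^{(Q(\gamma)-Q(s_\gamma))/4}.
\end{equation}
Let $A:=kP\cap\Z^n$. For large $k$, Lemma~\ref{lem:split} gives $A+A=2kP\cap\Z^n$. We write polynomials as $f=\sum_{\gamma\in A+A}z_\gamma e_\gamma$ and measure volume in the coordinates $z$. Define
$$\ell(f):=\sum_{\gamma\in A+A}\rho_\gamma^{-2}\;\mathbb E_\sigma f(\sigma x_\gamma),$$
where $\sigma$ is uniform in $\{\pm1\}^n$ and acts on each coordinate.

\emph{The nonnegative polynomials.} Let $f\ge0$. Then $\mathbb E_\sigma f(\sigma x_\gamma)\ge|\mathbb E_\sigma\,\sigma^\gamma f(\sigma x_\gamma)|$, and the second average retains only the exponents $\gamma'\equiv\gamma$ modulo $2$. By \eqref{eq:values},
$$\ell(f)\ge\sum_\gamma\Bigl|\sum_{\gamma'\equiv\gamma}z_{\gamma'}\,\theta(\gamma'-\gamma+s_{\gamma'})\,\theta(\gamma'-\gamma-s_{\gamma'})\Bigr|.$$
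The coefficient of $z_{\gamma'}$ is $1$ when $\gamma=\gamma'$. When $\gamma\ne\gamma'$, the two arguments of $\theta$ lie in the class of $s_{\gamma'}$ and cannot both belong to $\{\pm s_{\gamma'}\}$, so one of them is outside $U$. For fixed $\gamma'$ these coefficients therefore add up to at most $1/2$, by \eqref{eq:tail}. It follows that $\ell(f)\ge\frac12\sum|z_\gamma|$. Thus $\ell$ is a normalization, and
\begin{equation}\label{eq:posdil}
|\pos_\ell|^{1/M}\le(4^M/M!)^{1/M}\le4e/M.
\end{equation}

\emph{The sums of squares.} The sum of $\theta$ over one class modulo $2$ is at most $3$, and its sum over $\Z^n$ is at most $2^{n+1}$. For $h=\sum_{a\in A}y_am_a$, the Cauchy--Schwarz inequality gives
$$\ell(h^2)\le\sum_\gamma\Bigl(\sum_a|y_a|\,\theta(2a-\gamma)\Bigr)^2\le\Lambda\sum_ay_a^2,\qquad\Lambda:=2^{n+3}.$$
So the family $u_a:=m_a/\sqrt{\Lambda N}$ is admissible in Definition~\ref{def:ell}, and
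$$E(u)\supseteq\Bigl\{\frac1{\Lambda\sqrt N}\sum_{a,a'\in A}y_{aa'}\,m_am_{a'}\ :\ \sum y_{aa'}^2\le1\Bigr\}.$$
For each $\gamma\in A+A$ choose $a,a'\in A$ with $a+a'=\gamma$ and $Q(a-a')$ minimal. Then
$$m_am_{a'}=\tau_\gamma e_\gamma,\qquad\tau_\gamma:=e^{-(Q(a-a')-Q(s_\gamma))/2}.$$
Hence $E(u)$ contains the ellipsoid with semiaxes $\tau_\gamma/(\Lambda\sqrt N)$. By Lemma~\ref{lem:split}, the $\tau_\gamma$ have a positive lower bound independent of $k$. Moreover $\tau_\gamma=1$ whenever both points $\gamma\pm s_\gamma$ lie in $2kP$, which holds for all but $o(M)$ values of $\gamma$ as $k\to\infty$. So the geometric mean of the $\tau_\gamma$ tends to $1$, and \eqref{eq:omega} gives $\alpha\ge1/(\Lambda\sqrt{NM})$ for large $k$.

Lemma~\ref{lem:sqlow} and \eqref{eq:posdil} now yield
$$r(\ell)\ge\frac{1}{16e\,\Lambda}\sqrt{\frac MN}.$$
Since $M/N\to2^n$, the right side is at least $c\,2^{-n/2}$ for all large $k$.
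\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. Akbas and S. Sra, \emph{A proof of the Matrix Spencer conjecture}, arXiv:2608.28816 (2026).

\bibitem{Alon} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009), 3--15.

\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos and V. D. Milman, \emph{Asymptotic Geometric Analysis, Part I}, Amer. Math. Soc., 2015.

\bibitem{Ball} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. 44 (1991), 351--359.

\bibitem{BB} A. Barvinok and G. Blekherman, \emph{Convex geometry of orbits}, arXiv:math/0312268.

\bibitem{Ber} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{Ble} G. Blekherman, \emph{There are significantly more nonnegative polynomials than sums of squares}, Israel J. Math. 153 (2006), 355--380.

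\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016), 893--913.

\bibitem{Cha} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

\bibitem{Erg} A. A. Erg\"ur, \emph{Multihomogenous nonnegative polynomials and sums of squares}, arXiv:1601.04623.

\bibitem{Glu} E. D. Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. 64 (1989), 85--96.

\bibitem{Hil} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{KW} J. Kiefer and J. Wolfowitz, \emph{The equivalence of two extremum problems}, Canad. J. Math. 12 (1960), 363--366.

\bibitem{KMSZ} I. Klep, S. McCullough, K. \v{S}ivic and A. Zalar, \emph{There are many more positive maps than completely positive maps}, arXiv:1611.02838.

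\bibitem{Lew} D. R. Lewis, \emph{Ellipsoids defined by Banach ideal norms}, Mathematika 26 (1979), 18--29.

\bibitem{Rez} B. Reznick, \emph{Extremal PSD forms with few terms}, Duke Math. J. 45 (1978), 363--374.

\bibitem{RS} J. M. Rojas and S. Sethuraman, \emph{Refined asymptotics for multigraded sums of squares}, arXiv:0901.3786.

\bibitem{Sid} Z. \v{S}id\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. 62 (1967), 626--633.

\bibitem{Sta} R. P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. 6 (1980), 333--342.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{ZK} Y. Zhang and J. Kileel, \emph{Covering number of real algebraic varieties and beyond: improved bounds and applications}, arXiv:2311.05116.

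\end{thebibliography}

\end{document}
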